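\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ad}{A_{\delta,\alpha}}
\newcommand{\nA}{\nabla_{\!\mathbf{A}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The optimal order of approximation of $\delta$-interactions]{The optimal order of approximation of Schr\"odinger operators with $\delta$-interactions supported on hypersurfaces}
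\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt, Exner, Holzmann and Lotoreichik proved that potentials squeezed into a layer of width $\eps$ around a $C^2$-hypersurface approximate a $\delta$-interaction in the norm resolvent sense with error $O(\eps|\ln\eps|)$. Under the same assumptions we prove that the error is $O(\eps)$, compute its leading term, and determine when this term vanishes. The order is exactly $\eps$ for every nonzero potential of constant sign. The bound $O(\eps)$ persists on Lipschitz and uniformly rectifiable supports. For arbitrary measures with growth of order $d-1$ the optimal bound is $O(\eps|\ln\eps|^{1/2})$. We also obtain the order $\eps$ on $C^2$-networks in the presence of rough magnetic and electric potentials.
\end{abstract}

\maketitle

\section{Introduction}

A $\delta$-interaction on a hypersurface is the usual idealization of a deep and thin potential well; see \cite{BEKS} and the review \cite{E08}. To transfer quantitative conclusions from this model to a well of width $\eps$, one has to know the size of the error. For point interactions this is a classical subject \cite{AGHH}.

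For smooth curves and surfaces and constant interaction strength, norm resolvent convergence was proved in \cite{EI,EK}. Behrndt, Exner, Holzmann and Lotoreichik \cite[Theorem~1.1]{BEHL} treated a general class of $C^2$-hypersurfaces in $\R^d$ with bounded strength and obtained the error bound $O(\eps(1+|\ln\eps|))$. Later work, based on quadratic forms, covers more operators with a slower rate. The order $\eps^{1/2}$ was obtained for Landau Hamiltonians in \cite{BEHL2}. Holzmann \cite{H} allowed networks and rough coefficients, and obtained for bounded potential profiles every order $\eps^\theta$ with $\theta<1/2$. Related results are the convergence criteria of Borisov \cite{B} in terms of Sobolev multipliers, and the eigenvalue asymptotics of Golovaty \cite{Go} for potentials concentrated near smooth planar curves. To our knowledge the rate in \cite{BEHL} has remained the best one in its setting.

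The purpose of this paper is to find the true order of the error, and to find out which properties of the support are responsible for it.

Let $\Sigma\subset\R^d$, $d\ge2$, satisfy Hypothesis~\ref{hyp} below, which covers all hypersurfaces in \cite{BEHL}. We write $\nu$ for the unit normal, $W$ for the Weingarten map, $\sigma$ for the surface measure, and $\Omega_\eps:=\{x+t\nu(x):x\in\Sigma,\ |t|<\eps\}$ for $0<\eps\le\beta$. Given a potential $V$ vanishing outside $\Omega_\beta$, we put, for $x\in\Sigma$ and $|s|<1$,
\begin{equation}\label{scaling}
\begin{gathered}
w(x,s):=\beta V(x+\beta s\nu(x)),\qquad \alpha(x):=\int_{-1}^1w(x,s)\dd s,\\
V_\eps(x+\eps s\nu(x)):=\eps^{-1}w(x,s),
\end{gathered}
\end{equation}
and $V_\eps:=0$ outside $\Omega_\eps$. This is the scaling of \cite{BEHL}. Let $H_\eps:=-\Delta-V_\eps$, and let $\Ad$ be the operator of the form $\|\nabla u\|^2-\int\alpha|u|^2\dd\sigma$ on $H^1(\R^d)$. For a background potential $Q$ we abbreviate
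\begin{gather*}
R_\eps(\lambda):=(H_\eps+Q-\lambda)^{-1},\qquad R_0(\lambda):=(\Ad+Q-\lambda)^{-1},\\
\cE(\eps):=\|R_\eps(\lambda)-R_0(\lambda)\|.
\end{gather*}
The leading term of the error involves two moments of the profile,
\[
a_1(x):=\int_{-1}^1s\,w(x,s)\dd s,\qquad
a_2(x):=\frac12\int_{-1}^1\!\int_{-1}^1|s-s'|\,w(x,s)w(x,s')\dd s\dd s'.
\]
For $u\in\dom\Ad$ let $Nu\in L^2(\Sigma)$ be the mean of the two one-sided derivatives of $u$ in the direction $\nu$, defined precisely in Lemma~\ref{lem:weak}. We set
\begin{equation}\label{t}
\mathfrak t[u,v]:=\int_\Sigma\Big(a_1\big(Nu\,\overline v+u\,\overline{Nv}\big)-(a_1\tr W+a_2)\,u\overline v\Big)\dd\sigma,\qquad u,v\in\dom\Ad .
\end{equation}

\begin{thm}\label{thm1}
Let $\Sigma$ satisfy Hypothesis~\ref{hyp}, let $V,Q\in L^\infty(\R^d)$ be real valued with $V=0$ outside $\Omega_\beta$, and let $\lambda\in\rho(\Ad+Q)$. Then the following holds.
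\begin{itemize}
\item[(i)] For all small $\eps>0$ one has $\lambda\in\rho(H_\eps+Q)$ and $\cE(\eps)\le C\eps$.
\item[(ii)] As $\eps\to0+$, the operators $\eps^{-1}(R_\eps(\lambda)-R_0(\lambda))$ converge weakly to the bounded operator $T(\lambda)$ given by
\[
(T(\lambda)f,g)=\mathfrak t\big[R_0(\lambda)f,R_0(\overline\lambda)g\big].
\]
If $\Sigma$ is bounded, they converge in norm.
\item[(iii)] $T(\lambda)=0$ if and only if $a_1=a_2=0$ almost everywhere. In all other cases, and in particular for every $V\neq0$ of constant sign, there is $c>0$ such that
\[
c\,\eps\le\cE(\eps)\le C\eps\qquad\text{for all small }\eps>0.
\]
\end{itemize}
\end{thm}

The upper bound is a case of a result which needs no smoothness. Replace $\sigma$ by any positive measure $\mu$ with $\mu(B(x,r))\le Mr^{d-1}$ for $r\le1$. We call $V_\eps$ an \emph{admissible approximation} of $\alpha\mu$ if, roughly speaking, it arises by spreading $\alpha\mu$ over distances at most $\eps$ into a density of size $O(1/\eps)$; see Definition~\ref{def:adm}. The error is then governed by the truncated Riesz transform
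\begin{equation}\label{riesz}
\cK_\eps h(x):=\int K_\eps(x-x')h(x')\dd\mu(x'),\qquad K_\eps(z):=\frac{z}{|z|^d}\,\mathbf 1_{\{\eps<|z|\le1\}} .
\end{equation}

\begin{thm}\label{thm2}
Let $\mu$ be as above, let $\alpha\in L^\infty(\mu)$ and $Q\in L^\infty(\R^d)$ be real valued, let $V_\eps$ be an admissible approximation of $\alpha\mu$, and let $\lambda\in\rho(\Ad+Q)$.
\begin{itemize}
\item[(i)] For small $\eps$ one has $\cE(\eps)\le C\eps(1+\|\cK_\eps\|_{L^2(\mu)\to L^2(\mu)})$. In particular, $\cE(\eps)=O(\eps)$ if $\mu$ is the $(d-1)$-dimensional Hausdorff measure on a Borel subset of a finite union of Lipschitz graphs or, more generally, of uniformly rectifiable sets.
\item[(ii)] One always has $\cE(\eps)=O(\eps|\ln\eps|^{1/2})$. For every $d\geq 2$ there are $\mu$, $\alpha$ and $V_\eps$ such that $\cE(\eps)\ge c\,\eps|\ln\eps|^{1/2}$ for all small $\eps$.
\item[(iii)] Let $\mu$ have compact support. If $\cE(\eps)=O(\eps)$ for every $\alpha$ and every admissible approximation, then
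\begin{equation}\label{criterion}
\sup_{0<\eps<1}\|\cK_\eps\|_{L^\infty(\mu)\to L^1(\mu)}<\infty .
\end{equation}
For $d\in\{2,3\}$ the converse is also true. If $\mu$ is the $(d-1)$-dimensional Hausdorff measure on a compact Ahlfors regular set, then \eqref{criterion} implies that this set is rectifiable.
\end{itemize}
\end{thm}

Our last result concerns the setting of \cite{H}. Here we require that
\begin{equation}\label{reach}
|\nu(x)\cdot(x-x')|\le C|x-x'|^2,\qquad x,x'\in\Sigma .
\end{equation}
This holds for compact $C^2$-hypersurfaces. It also holds for all hypersurfaces admitted in \cite{H}, since in balls of a fixed radius these lie on one of finitely many graphs with bounded second derivatives.

\begin{thm}\label{thm3}
Let $\mathbf A\in L^2_{\rm loc}(\R^d;\R^d)$ and $Q=Q_1+Q_2$, where $0\le Q_1\in L^1_{\rm loc}(\R^d)$, $Q_2$ is complex valued, and $|Q_2|$ has form bound zero with respect to $-\Delta$. Let $\Sigma^{(1)},\dots,\Sigma^{(n)}$ each satisfy Hypothesis~\ref{hyp} and \eqref{reach}. Let $V^{(j)}\in L^p(\R^d)+L^\infty(\R^d)$, $d-1<p\le\infty$, be complex valued and vanish outside the layer $\Omega_\beta^{(j)}$. Define $V^{(j)}_\eps$ and $\alpha^{(j)}$ by \eqref{scaling} and, in the form sense,
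\[
L_\eps:=(i\nabla+\mathbf A)^2+Q-\sum_jV_\eps^{(j)},\qquad
L_0:=(i\nabla+\mathbf A)^2+Q-\sum_j\alpha^{(j)}\delta_{\Sigma^{(j)}} .
\]
Then for every $\lambda\in\rho(L_0)$ and all small $\eps>0$
\[
\big\|(L_\eps-\lambda)^{-1}-(L_0-\lambda)^{-1}\big\|\le C\eps^\gamma,\qquad\gamma:=1-\frac{d-1}{p}.
\]
\end{thm}

In \cite[Theorem~1.1]{H} the order is $\eps^\theta$ with $\theta\le\gamma$ and $\theta<1/2$, so Theorem~\ref{thm3} removes the barrier $1/2$. For bounded profiles it gives the order $\eps$, which is optimal by Theorem~\ref{thm1}. We do not claim optimality for $p<\infty$.

Let us outline the proofs. Section~\ref{s2} introduces the operators and recalls that a matrix element of the resolvent difference is the integral of a product $u\overline v$ of two solutions against the difference of the potentials. Section~\ref{s3} estimates this integral in two ways. For Theorems~\ref{thm1} and~\ref{thm2} we show that the increment of a solution across the layer is a Riesz transform up to an error $O(\eps)$. Bounding its kernel in absolute value, as in the Schur tests of \cite{BEHL}, produces the logarithm. We use its cancellation instead. For Theorem~\ref{thm3} we use that $\Delta(u\overline v)$ is a finite measure, however rough the coefficients are. The section ends with eigenvalue asymptotics. Appendix~\ref{appA} contains the estimates for Green's function. Appendix~\ref{appB} states the results we borrow from harmonic analysis and applies them to $\cK_\eps$.

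Throughout, $\eps\le1/12$, and $c,C$ are positive constants independent of $\eps$ and of the space variables. We write $\varrho_\delta:=\delta^{-d}\varrho(\cdot/\delta)$ for a fixed even mollifier $\varrho\ge0$ supported in the unit ball.

\section{Preliminaries}\label{s2}

In this section we describe the interaction supports and the approximating potentials, and then define the operators.

\subsection{Hypersurfaces, measures and admissible approximations}

\begin{hypothesis}\label{hyp}
$\Sigma\subset\R^d$ is an embedded $C^2$-hypersurface, not necessarily closed or bounded, with a continuous unit normal $\nu$ and Weingarten map $W=-D\nu$. There are $\beta>0$ and $\eta\in(0,1)$ such that
\begin{itemize}
\item[(a)] the map $(x,t)\mapsto x+t\nu(x)$ is injective on $\Sigma\times(-\beta,\beta)$;
\item[(b)] $J(x,t):=\det(1-tW(x))\in(1-\eta,1+\eta)$ on $\Sigma\times(-\beta,\beta)$;
\item[(c)] $\Sigma$ is a finite union of bi-Lipschitz images of Borel subsets of $\R^{d-1}$.
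\end{itemize}
\end{hypothesis}

These conditions follow from \cite[Definition~2.1 and Hypothesis~2.3]{BEHL}. The map in (a) is a $C^1$-diffeomorphism onto the open set $\Omega_\beta$, and it transforms Lebesgue measure into $J\dd\sigma\dd t$. As $J(x,\cdot)$ is a polynomial of degree less than $d$, condition (b) bounds its coefficients. Thus $\tr W$ is bounded and, uniformly in $x$,
\begin{equation}\label{jac}
J(x,t)=1-t\tr W(x)+O(t^2).
\end{equation}

A positive Borel measure $\mu$ on $\R^d$ has \emph{growth of order $\kappa$} if $\mu(B(x,r))\le Mr^\kappa$ for all $x\in\R^d$ and $0<r\le1$. By (c), $\sigma$ has growth of order $d-1$.

\begin{definition}\label{def:adm}
Let $\mu$ have growth of order $d-1$ and let $\alpha\in L^\infty(\mu)$. A family of real potentials $V_\eps\in L^\infty(\R^d)$ is an \emph{admissible approximation} of $\alpha\mu$ if there is a constant $M$ with the following property. For every small $\eps$ there are a positive measure $\pi_\eps$ on $\{(x,y)\in\R^d\times\R^d:|x-y|\le\eps\}$ and real Borel functions $w_\eps,\widetilde w_\eps$ such that
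\begin{itemize}
\item[(a)] the marginals of $\pi_\eps$ satisfy $\pi_\eps^1\le M\mu$ and $\pi_\eps^2\le M\eps^{-1}\dd y$;
\item[(b)] $|w_\eps|\le M$ and $|\widetilde w_\eps-w_\eps|\le M\eps$;
\item[(c)] $\alpha\mu$ is the first marginal of $w_\eps\pi_\eps$, and $V_\eps\dd y$ is the second marginal of $\widetilde w_\eps\pi_\eps$.
\end{itemize}
\end{definition}

Both marginals have growth of order $d-1$, uniformly in $\eps$. For $\pi_\eps^2$ this follows from the density bound if $r\le\eps$, and from $\pi^2_\eps(B(z,r))\le\pi_\eps^1(B(z,2r))$ if $r>\eps$.

\begin{example}\label{ex:adm}
The potentials \eqref{scaling} with real bounded $V$ are admissible. Take for $\pi_\eps$ the image of $\dd\sigma\dd s$ under $(x,s)\mapsto(x,x+\eps s\nu(x))$, and put $w_\eps=w(x,s)$ and $\widetilde w_\eps=w(x,s)J(x,\eps s)$.

Likewise, on a Lipschitz graph $x_d=\zeta(x')$, the potentials $\eps^{-1}w(x',(x_d-\zeta(x'))/\eps)$ with bounded $w$ supported in $\R^{d-1}\times[-1,1]$ are admissible, with $\alpha=(1+|\nabla\zeta|^2)^{-1/2}\int w\dd s$. Finite sums of admissible approximations are admissible.
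\end{example}

\subsection{Schr\"odinger operators with measure potentials}\label{s22}

We start with a standard trace inequality.

\begin{lem}\label{lem:trace}
Let $\mu$ have growth of order $d-2+\gamma$, where $0<\gamma\le1$, and let $k_1$ be as in \eqref{k}. Then $\|k_1*F\|_{L^2(\mu)}\le C\|F\|$ for $F\in L^2(\R^d)$, and
\begin{equation}\label{trace}
\int|u|^2\dd\mu\le C\big(\delta^\gamma\|\nabla u\|^2+\delta^{\gamma-2}\|u\|^2\big),\qquad u\in C_c^\infty(\R^d),\ 0<\delta\le1 .
\end{equation}
The constant depends only on $d$, $\gamma$ and the growth constant.
\end{lem}

\begin{proof}
Since $k_1^2=k_{\gamma/2}k_{2-\gamma/2}$, the Cauchy--Schwarz inequality gives
\[
|k_1*F|^2\le\|k_{\gamma/2}\|_{L^1}\;k_{2-\gamma/2}*|F|^2 .
\]
Integration against $\mu$ and Lemma~\ref{lem:dyadic} prove the first claim. Let $G$ be the kernel of $(1-\Delta)^{-1}$. From $u=G*u-\nabla G*\nabla u$ and \eqref{G} we get $|u|\le Ck_1*(|u|+|\nabla u|)$, which yields \eqref{trace} for $\delta=1$. For general $\delta$ apply this case to $u(\delta\,\cdot)$ and the measure $\delta^{2-d-\gamma}\mu(\delta\,\cdot)$, which has the same growth constant.
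\end{proof}

Let $\mathbf A$ and $Q_1$ be as in Theorem~\ref{thm3} and let $\nA:=\nabla-i\mathbf A$. Let $\cD$ be the space of all $u$ with finite norm
\[
\|u\|_\cD^2:=\|\nA u\|^2+\|Q_1^{1/2}u\|^2+\|u\|^2 .
\]
It is a Hilbert space in which $C_c^\infty(\R^d)$ is dense \cite{LS}. Let $m$ be a locally finite complex measure with
\begin{equation}\label{formbound}
\int|u|^2\dd|m|\le\tfrac12\|\nabla u\|^2+b\|u\|^2,\qquad u\in C_c^\infty(\R^d).
\end{equation}
By mollification, \eqref{formbound} also holds for $|u|$ in place of $u$. By the diamagnetic inequality $|\nabla|u||\le|\nA u|$ it therefore holds with $\nA$ in place of $\nabla$. Hence restriction extends to a bounded trace map $\cD\to L^2(|m|)$, which we suppress in the notation. The form
\[
\mathfrak h_m[u,v]:=(\nA u,\nA v)+\int Q_1u\overline v\dd x-\int u\overline v\dd m
\]
is bounded on $\cD$, and $\operatorname{Re}\mathfrak h_m[u,u]-\lambda_0\|u\|^2\ge\frac12\|u\|_\cD^2$ for $\lambda_0:=-b-1$. It defines an $m$-sectorial operator $H(m)$ with $\lambda_0\in\rho(H(m))$.

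In Theorems~\ref{thm1} and~\ref{thm2} we have $\mathbf A=0$, $Q_1=0$, and $m$ is either $(V_\eps-Q)\dd x$ or $\alpha\mu-Q\dd x$. By Lemma~\ref{lem:trace}, \eqref{formbound} then holds with $b$ independent of $\eps$.

Let $m,m'$ satisfy \eqref{formbound} and let $\lambda$ lie in both resolvent sets. Put $u=(H(m')-\lambda)^{-1}f$ and $v=(H(m)^*-\overline\lambda)^{-1}g$. Then $(u,g)-(f,v)=\mathfrak h_m[u,v]-\mathfrak h_{m'}[u,v]$, that is,
\begin{equation}\label{resid}
\big((H(m')-\lambda)^{-1}f-(H(m)-\lambda)^{-1}f,\,g\big)=\int u\overline v\dd m'-\int u\overline v\dd m .
\end{equation}

The order of convergence does not depend on $\lambda$. Indeed, suppose that $R_\eps(\lambda_0)\to R_0(\lambda_0)$ in norm, let $\lambda$ be in the resolvent set of the limit operator, and put $z=\lambda-\lambda_0$. Then $1-zR_0(\lambda_0)$ is invertible. Hence $R_\eps(\lambda)=(1-zR_\eps(\lambda_0))^{-1}R_\eps(\lambda_0)$ exists and is uniformly bounded for small $\eps$, and
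\begin{equation}\label{change}
R_\eps(\lambda)-R_0(\lambda)=(1-zR_\eps(\lambda_0))^{-1}\big(R_\eps(\lambda_0)-R_0(\lambda_0)\big)(1-zR_0(\lambda_0))^{-1}.
\end{equation}
So the errors at $\lambda$ and $\lambda_0$ are comparable. The same argument applies to $L_\eps$ and $L_0$.

\section{The order of approximation by regular potentials}\label{s3}

We first estimate how much a solution varies across the layer. From this we deduce Theorem~\ref{thm2} and then Theorem~\ref{thm1}. The proof of Theorem~\ref{thm3} is independent of these steps.

\subsection{Increments of solutions}\label{s31}

We work in the setting of Theorem~\ref{thm2}. Let $\|\cdot\|_\pi$ be the norm in $L^2(\pi_\eps)$, and let $c_d^{-1}$ be the area of the unit sphere in $\R^d$. For $h\in L^2(\pi_\eps)$ write the first marginal of $h\pi_\eps$ as $h_0\mu$. By duality and $\pi_\eps^1\le M\mu$,
\begin{equation}\label{h0}
\|h_0\|_{L^q(\mu)}\le C\|h\|_{L^q(\pi_\eps)},\qquad q\in\{2,\infty\}.
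\end{equation}

\begin{lem}\label{lem:incr}
Let $F\in L^2(\R^d)$ and $h\in L^2(\pi_\eps)$, and let $m$ be either marginal of $h\pi_\eps$. If $u\in H^1(\R^d)$ solves $(1-\Delta)u=F+m$, then
\begin{equation}\label{incr}
\big\|u(y)-u(x)+c_d\,(y-x)\cdot\cK_\eps h_0(x)\big\|_\pi\le C\eps\big(\|F\|+\|h\|_\pi\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=x'$ if $m$ is the first marginal and $\xi=y'$ otherwise. Then
\begin{equation}\label{repr}
u(z)=(G*F)(z)+\int G(z-\xi)\,h(x',y')\dd\pi_\eps(x',y').
\end{equation}
This formula also gives the trace of $u$, almost everywhere with respect to $\mu+\pi_\eps^2$. To see this, note that $\varrho_\delta*u\to u$ in $H^1(\R^d)$ and hence in $L^2(\mu+\pi_\eps^2)$. Moreover, $\varrho_\delta*G\to G$ off the origin and $\varrho_\delta*G\le Ck_{3/2}$. The function $k_{3/2}*(|F|+|m|)$ is in $L^2(\mu+\pi^2_\eps)$ by Lemma~\ref{lem:trace}, Lemma~\ref{lem:dyadic} and the Schur test, so dominated convergence applies.

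By \eqref{G1}, the increment of the first term in \eqref{repr} is at most
\[
C\eps\big((k_1*|F|)(x)+(k_1*|F|)(y)\big).
\]
Its norm is at most $C\eps\|F\|$ by Lemma~\ref{lem:trace}. By Lemma~\ref{lem:kernel}, the increment of the second term equals
\[
-c_d(y-x)\cdot\cK_\eps h_0(x)+\int E\,h(x',y')\dd\pi_\eps(x',y').
\]
Both marginals of $\pi_\eps$ have growth of order $d-1$. By \eqref{e}, the integral of $|E|$ against $\pi_\eps$ in either pair of variables is therefore at most $C\eps$. The Schur test completes the proof.
\end{proof}

Let $\lambda$ be such that $R_0(\lambda)$ exists and $R_\eps(\lambda)$ is uniformly bounded for small $\eps$, for instance $\lambda=\lambda_0$. Put $u=R_\eps(\lambda)f$ and $v=R_0(\overline\lambda)g$. By coercivity, $\|u\|_{H^1}\le C\|f\|$ and $\|v\|_{H^1}\le C\|g\|$. Moreover,
\begin{equation}\label{eqs}
\begin{aligned}
(1-\Delta)u&=f+(\lambda+1-Q)u+V_\eps u,\\
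(1-\Delta)v&=g+(\overline\lambda+1-Q)v+\alpha v\mu .
\end{aligned}
\end{equation}
So Lemma~\ref{lem:incr} applies with $h=\widetilde w_\eps u(y)$ and $h=w_\eps v(x)$, respectively. Together with \eqref{trace} and \eqref{h0} it gives
\begin{equation}\label{incr2}
\|u(y)-u(x)\|_\pi\le C\eps\big(1+\|\cK_\eps\|_{L^2\to L^2}\big)\|f\|,
\end{equation}
and the same bound for $v$ and $g$. Finally, \eqref{resid} takes the form
\begin{equation}\label{main}
\begin{split}
\big((R_\eps(\lambda)-R_0(\lambda))f,g\big)=\int\Big[&(\widetilde w_\eps-w_\eps)\,u(y)\overline{v(y)}+w_\eps\big(u(y)-u(x)\big)\overline{v(y)}\\
&+w_\eps\, u(x)\overline{\big(v(y)-v(x)\big)}\Big]\dd\pi_\eps .
\end{split}
\end{equation}

\subsection{Proof of Theorem~\ref{thm2}}

The negative statements rest on the following lower bound.

\begin{prop}\label{prop:lower}
Let $\mu\ne0$ have compact support and growth of order $d-1$, and let $h$ be a Borel function with $1\le h\le2$. Then there are a positive $\alpha\in L^\infty(\mu)$ and an admissible approximation of $\alpha\mu$ such that
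\[
\|R_\eps(\lambda_0)-R_0(\lambda_0)\|\ge c\,\eps\|\cK_\eps h\|_{L^1(\mu)}-C\eps .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:trace} we have $h\mu\in H^{-1}(\R^d)$, so $u:=G*(h\mu)\in H^1(\R^d)$. On $\supp\mu$ this function is bounded below by a positive constant. Put $\alpha:=h/u$. Then $(1-\Delta)u=\alpha u\mu$, that is, $\Ad u=-u$.

Choose a Borel unit vector field $\tau_\eps$ with $-\tau_\eps\cdot\cK_\eps h=|\cK_\eps h|$. Let $\pi_\eps$ have first marginal $\mu$ and, given $x$, let $y$ be uniformly distributed in the ball with center $x+\frac\eps2\tau_\eps(x)$ and radius $\frac\eps2$. The density of $\pi_\eps^2$ at $y$ is at most $C\eps^{-d}\mu(B(y,\eps))\le C/\eps$. Hence $w_\eps=\widetilde w_\eps=\alpha(x)$ defines an admissible approximation.

Let $f:=(Q-1-\lambda_0)u$, so that $R_0(\lambda_0)f=u$. The variational principle for the inverse of a positive operator gives
\[
(R_\eps(\lambda_0)f,f)\ge2(f,u)-\|\nabla u\|^2-\int(Q-V_\eps-\lambda_0)u^2\dd x .
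\]
The corresponding relation for $R_0(\lambda_0)$ is an equality. Subtracting, we obtain
\begin{align*}
\big((R_\eps(\lambda_0)-R_0(\lambda_0))f,f\big)&\ge\int\alpha(x)\big(u(y)^2-u(x)^2\big)\dd\pi_\eps\\
&\ge2\int h(x)\big(u(y)-u(x)\big)\dd\pi_\eps .
\end{align*}
Given $x$, the mean of $y-x$ is $\frac\eps2\tau_\eps(x)$. By Lemma~\ref{lem:incr}, the last expression is therefore at least $c_d\,\eps\int h|\cK_\eps h|\dd\mu-C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Step 1: Upper bounds.} For $\lambda=\lambda_0$ the inequality in (i) follows from \eqref{main}, \eqref{incr2}, \eqref{trace} and the Cauchy--Schwarz inequality. Proposition~\ref{prop:upper} then gives the remaining upper bounds in (i) and (ii). In particular the error tends to zero, and \eqref{change} transfers all bounds to every $\lambda\in\rho(\Ad+Q)$.

\emph{Step 2: Lower bounds.} Proposition~\ref{prop:lower} with $h=1$ and the measure of Proposition~\ref{prop:cantor} completes the proof of (ii). Under the assumption in (iii), Proposition~\ref{prop:lower} gives $\sup_\eps\|\cK_\eps h\|_{L^1(\mu)}<\infty$ whenever $1\le h\le2$. These functions span $L^\infty(\mu)$, so \eqref{criterion} follows from the uniform boundedness principle. The statement on rectifiability is Proposition~\ref{prop:rect}.

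\emph{Step 3: The converse in {\rm(iii)}.} Let $d\le3$ and $\omega:=\mu+\pi_\eps^2$. This measure has uniformly bounded mass. By \eqref{repr} and \eqref{eqs},
\[
|u|\le G*|F|+C\,G*(|u|\omega)\qquad\omega\text{-almost everywhere},
\]
where $\|F\|\le C\|f\|$. Since $G\in L^2(\R^d)$, the first term is at most $C\|f\|$. By Lemma~\ref{lem:dyadic}, $\sup_z\int G(z-x)^{4/3}\dd\omega(x)\le C$. Young's inequality for integral operators shows that $\varphi\mapsto G*(\varphi\omega)$ maps $L^2(\omega)$ to $L^4(\omega)$ and $L^4(\omega)$ to $L^\infty(\omega)$, with uniform bounds. Using both facts in turn gives $\|u\|_{L^\infty(\omega)}\le C\|f\|$, and in the same way $\|v\|_{L^\infty(\omega)}\le C\|g\|$.

Now insert \eqref{incr} into \eqref{main}. By \eqref{h0}, the terms containing $\cK_\eps$ are at most $C\eps\|\cK_\eps\|_{L^\infty\to L^1}\|f\|\|g\|$. All other terms are at most $C\eps\|f\|\|g\|$.
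\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Assertion (i) follows from Theorem~\ref{thm2}\,(i), Example~\ref{ex:adm} and Proposition~\ref{prop:upper}\,(i). Put
\[
D_\eps u(x,s):=\eps^{-1}\big(u(x+\eps s\nu(x))-u(x)\big),\qquad X:=L^2(\Sigma\times(-1,1)).
\]
For $\lambda\in\rho(\Ad+Q)$ and small $\eps$, the estimate \eqref{incr2} now reads
\begin{equation}\label{D}
\|D_\eps R_\eps(\lambda)f\|_X+\|D_\eps R_0(\lambda)f\|_X\le C\|f\| .
\end{equation}
To find the leading term we identify the weak limits of these difference quotients.

\begin{lem}\label{lem:weak}
There is an operator $N:\dom\Ad\to L^2(\Sigma)$, bounded in the graph norm, with the following property. Let $\eps_n\to0+$ and $f_n\rightharpoonup f$ in $L^2(\R^d)$. Assume that $f_n=f$ for all $n$ or that $\Sigma$ is bounded, and put $u=R_0(\lambda)f$.
\begin{itemize}
\item[(i)] If $u_n=R_0(\lambda)f_n$, then $D_{\eps_n}u_n\rightharpoonup sNu-\frac12|s|\alpha u$ in $X$.
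\item[(ii)] If $u_n=R_{\eps_n}(\lambda)f_n$, then
\[
D_{\eps_n}u_n\rightharpoonup sNu-\frac u2\int_{-1}^1\big(|s-s'|-|s'|\big)w(\cdot,s')\dd s'\quad\text{in }X .
\]
\end{itemize}
In both cases $u_n(x)$ and $u_n(x+\eps_ns\nu(x))$ converge to $u(x)$ in the norm of $X$.
\end{lem}

\begin{proof}
In both cases $u_n$ is bounded in $H^1(\R^d)$ and converges weakly to $u$. If $f_n=f$, then $u_n\to u$ in $L^2(\R^d)$, and \eqref{trace} with small $\delta$ gives $u_n\to u$ in $L^2(\Sigma)$. If $\Sigma$ is bounded, the same follows after multiplication by a cutoff function, by Rellich's theorem. Together with \eqref{D} this proves the last assertion.

Fix a real $\psi\in C_c^1(\Sigma)$, put $\Psi(x+t\nu(x)):=\psi(x)$, and let $I=(-\beta/2,\beta/2)$. For $t\in I$ define
\begin{align*}
P_n(t)&:=\int_\Sigma\nu(x)\cdot\nabla u_n(x+t\nu(x))\,\psi(x)J(x,t)\dd\sigma,\\
r_n(t)&:=\int_\Sigma\big[\nabla u_n\cdot\nabla\Psi+((Q-\lambda)u_n-f_n)\Psi\big](x+t\nu(x))\,J(x,t)\dd\sigma .
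\end{align*}
Both sequences are bounded in $L^2(I)$, and $P_n$ converges weakly to the function $P$ formed from $u$. Test the equation for $u_n$ with $\Psi\zeta(t)$, where $\zeta\in C_c^\infty(I)$. Since $\nabla t=\nu$, this gives $P_n'=r_n-\theta_n$ in the sense of distributions. In case (i), $\theta_n$ is the point mass at $0$ with weight $\int\alpha u_n\psi\dd\sigma$. In case (ii) it is the function supported in $[-\eps_n,\eps_n]$ with
\begin{equation}\label{theta}
\begin{split}
\eps_n\theta_n(\eps_ns)&=\int_\Sigma w(x,s)\,u_n(x+\eps_ns\nu(x))\,\psi(x) J(x,\eps_ns)\dd\sigma\\
&\longrightarrow\int_\Sigma w(\cdot,s)\,u\psi\dd\sigma\qquad\text{in }L^1(-1,1).
\end{split}
\end{equation}
The functions $Y_n:=P_n+\frac12\sgn*\,\theta_n$ satisfy $Y_n'=r_n$ and are bounded in $H^1(I)$. In both cases their weak limit is
\[
Y(t)=P(t)+\tfrac12\sgn(t)\int_\Sigma\alpha u\psi\dd\sigma ,
\]
and by compactness of $H^1(I)\subset C(\overline I)$ they converge uniformly. Note that $Y(0)=\frac12(P(0+)+P(0-))$.

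By the fundamental theorem of calculus, \eqref{jac} and the Cauchy--Schwarz inequality,
\[
\int_\Sigma\psi\,D_{\eps_n}u_n(\cdot,s)\dd\sigma=\int_0^sP_n(\eps_ns')\dd s'+O(\eps_n^{1/2}).
\]
Insert $P_n=Y_n-\frac12\sgn*\,\theta_n$. In case (i) the right-hand side converges, uniformly in $s$, to
\[
sY(0)-\frac{|s|}2\int_\Sigma\alpha u\psi\dd\sigma .
\]
In case (ii) it converges uniformly, by \eqref{theta}, to
\[
sY(0)-\frac12\int_\Sigma\int_{-1}^1\big(|s-s'|-|s'|\big)w(\cdot,s')\,u\psi\dd s'\dd\sigma .
\]
Take case (i) with $f_n=f$, multiply by $\sgn s$ and integrate over $s$. Then \eqref{D} gives $|Y(0)|\le C\|f\|\|\psi\|_{L^2(\Sigma)}$. Hence $Y(0)=\int\psi Nu\dd\sigma$ for a unique $Nu\in L^2(\Sigma)$, which depends linearly on $u$ and has norm at most $C\|f\|$. Products $\psi(x)\zeta(s)$ are total in $X$, so (i) and (ii) follow from these limits and \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\,{\rm(ii)} and {\rm(iii)}]
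\emph{Step 1: The limit.} The operator $T(\lambda)$ is bounded by Lemma~\ref{lem:weak}. Let $\eps_n\to0+$, let $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$ be as in that lemma, and put $u=R_0(\lambda)f$ and $v=R_0(\overline\lambda)g$. Write \eqref{main} for $f_n,g_n$ and divide by $\eps_n$. By \eqref{jac}, $\eps^{-1}(\widetilde w_\eps-w_\eps)\to-sw\tr W$ uniformly. Each of the other two terms pairs a weakly convergent sequence in $X$ with a norm convergent one. The limit is therefore
\begin{align*}
\int_\Sigma\int_{-1}^1w\Big[-s\,u\overline v\tr W&+\Big(sNu-\frac u2\int_{-1}^1\big(|s-s'|-|s'|\big)w(\cdot,s')\dd s'\Big)\overline v\\
&+u\Big(s\overline{Nv}-\frac{|s|}2\alpha\overline v\Big)\Big]\dd s\dd\sigma .
\end{align*}
The terms with $|s'|$ and $|s|$ cancel because $\int w\dd s=\alpha$. What remains is \eqref{t}, so
\begin{equation}\label{limit}
\eps_n^{-1}\big((R_{\eps_n}(\lambda)-R_0(\lambda))f_n,g_n\big)\to(T(\lambda)f,g).
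\end{equation}
For constant sequences this is the weak convergence in (ii).

Let $\Sigma$ be bounded. Then also $(T(\lambda)f_n,g_n)\to(T(\lambda)f,g)$, because the traces converge in norm and the values of $N$ converge weakly. If norm convergence failed, there would be $\eps_n\to0+$ and unit vectors $f_n,g_n$ for which $(T(\lambda)f_n,g_n)$ stays a fixed distance away from the left-hand side of \eqref{limit}. Weakly convergent subsequences give a contradiction.

\emph{Step 2: Vanishing of the limit.} If $a_1=a_2=0$, then $T(\lambda)=0$. Conversely, let $\mathfrak t=0$ on $\dom\Ad$. Every point of $\Sigma$ has a neighborhood $O$ in which $\Sigma$ is the zero set of some $\Phi\in C^2(O)$ with $\nabla\Phi\ne0$. For $\chi\in C_c^\infty(O)$ the function $u=\chi\Phi$ belongs to $H^2(\R^d)$ and vanishes on $\Sigma$. Hence $u\in\dom\Ad$ and $Nu=\chi\,\partial_\nu\Phi$, so that
\[
\int_\Sigma a_1\,\chi\,\partial_\nu\Phi\;\overline v\dd\sigma=0,\qquad v\in\dom\Ad .
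\]
As $\dom\Ad$ is dense in $H^1(\R^d)$, we get $a_1=0$. Then $\int a_2u\overline v\dd\sigma=0$ on $\dom\Ad$, and density gives $a_2=0$.

Weak convergence implies $\liminf_{\eps\to0+}\eps^{-1}\cE(\eps)\ge\|T(\lambda)\|$, which is the lower bound. If $V\ne0$ has constant sign, then $a_2>0$ on a set of positive measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

We show that the resolvent is a Lipschitz function of the potential in a norm with two negative derivatives. The proof is a weak form of the classical product rule for the Laplacian.

\begin{prop}\label{prop:lip}
Let $m,m'$ satisfy \eqref{formbound}, and let $m'-m=(1-\Delta)\phi$ in the sense of distributions with $\phi\in L^\infty(\R^d)$. Then
\[
\big\|(H(m')-\lambda_0)^{-1}-(H(m)-\lambda_0)^{-1}\big\|\le C\|\phi\|_{L^\infty},
\]
where $C$ depends only on $b$.
\end{prop}

\begin{proof}
Let $u,v$ be as in \eqref{resid} with $\lambda=\lambda_0$. Then $\|u\|_\cD\le2\|f\|$ and $\|v\|_\cD\le2\|g\|$. Let $\varphi$ be smooth and bounded together with all its derivatives. Multiplication by $\varphi$ is bounded in $\cD$, and
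\[
-\int u\overline v\,\Delta\varphi\dd x=\big(\nA u,\nA(\overline\varphi v)\big)+\big(\nA(\varphi u),\nA v\big)-2\int\varphi\,\nA u\cdot\overline{\nA v}\dd x .
\]
For $u,v\in C_c^\infty(\R^d)$ this follows from $\nabla(u\overline v)=\overline v\,\nA u+u\,\overline{\nA v}$, and it extends to $\cD$ by density. Now test the equation for $u$ with $\overline\varphi v$ and the equation for $v$ with $\varphi u$. This gives
\begin{align*}
\int u\overline v\,(1-\Delta)\varphi\dd x={}&\int\varphi\Big(f\overline v+u\overline g+(1+2\lambda_0-2Q_1)u\overline v-2\nA u\cdot\overline{\nA v}\Big)\dd x\\
&+\int\varphi u\overline v\dd m+\int\varphi u\overline v\dd m' .
\end{align*}
The right-hand side is at most $C\|\varphi\|_{L^\infty}\|f\|\|g\|$ in modulus. The choice $\varphi=\varrho_\delta*\phi$ yields
\[
\Big|\int u\overline v\,(\varrho_\delta*m'-\varrho_\delta*m)\dd x\Big|\le C\|\phi\|_{L^\infty}\|f\|\|g\| .
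\]
The measures $\varrho_\delta*m$ are averages of translates of $m$, so they satisfy \eqref{formbound}. The forms $\int u\overline v\,(\varrho_\delta*m)\dd x$ are thus uniformly bounded on $\cD$. As $\delta\to0$ they converge to $\int u\overline v\dd m$ on $C_c^\infty(\R^d)$, and hence on $\cD$. The same holds for $m'$, and \eqref{resid} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We first consider one hypersurface and a profile $w\in L^p(\Sigma\times(-1,1))$, where $p=\infty$ is allowed. Let $\pi_\eps$ be as in Example~\ref{ex:adm}, and let $p'$ be the conjugate exponent, so that $(d-1)/p'=d-2+\gamma$. By H\"older's inequality both marginals of $|w|\pi_\eps$ have growth of order $d-2+\gamma$, uniformly in $\eps$. Hence so do $|\alpha|\sigma$ and $|V_\eps|\dd y$. We claim that
\begin{equation}\label{phi}
\|G*(V_\eps\dd y-\alpha\sigma)\|_{L^\infty}\le C\eps^\gamma .
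\end{equation}
The value of this convolution at $z$ is $\int w\,\big(J\,G(z-y)-G(z-x)\big)\dd\pi_\eps$. Replacing $J$ by $1$ costs $O(\eps)$, by \eqref{jac}, \eqref{G} and Lemma~\ref{lem:dyadic}. So it suffices to show that
\[
\|G(z-y)-G(z-x)\|_{L^{p'}(\pi_\eps)}\le C\eps^\gamma\qquad\text{for all }z\in\R^d .
\]

On the set $|z-x|\le4\eps$ use \eqref{G2} with $r=5\eps$ and $\theta=\gamma/2$. By Lemma~\ref{lem:dyadic} this set contributes at most $C\eps^{2-d+(d-1)/p'}=C\eps^\gamma$. On the set $|z-x|>4\eps$ the function is bounded by $C\eps k_1(z-x)$. If $p<\infty$, Lemma~\ref{lem:dyadic} again gives $C\eps^\gamma$.

If $p=\infty$, we use on this set Taylor's formula and the radial symmetry of $G$:
\[
|G(z-y)-G(z-x)|\le C\eps\big(|\nu(x)\cdot(z-x)|+\eps\big)k_0(z-x).
\]
We continue as in the classical estimate for the double layer potential. Let $\delta=\max\{\eps,\dist(z,\Sigma)\}$. If $\delta>1$, the integral is $O(\eps)$ by the exponential decay of $k_0$. Otherwise choose $x_0\in\Sigma$ with $|z-x_0|\le2\delta$. On our set $|z-x|\ge\delta$, hence $|x-x_0|\le3|z-x|$, and \eqref{reach} gives $|\nu(x)\cdot(z-x)|\le2\delta+C|z-x|^2$. By Lemma~\ref{lem:dyadic} the contribution is at most
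\[
C\eps\int_{|z-x|\ge\delta}\big(\delta k_0(z-x)+k_2(z-x)\big)\dd\sigma(x)\le C\eps .
\]
This proves \eqref{phi}.

In the general case split each $V^{(j)}$ into its $L^p$ and $L^\infty$ parts and add the estimates. Then $L_\eps=H(m_\eps)$ and $L_0=H(m_0)$, where both measures include the term $-Q_2\dd x$. By Lemma~\ref{lem:trace} they satisfy \eqref{formbound} with a common $b$. Proposition~\ref{prop:lip} with $\phi=G*(m_\eps-m_0)$ proves the theorem for $\lambda=\lambda_0$, and \eqref{change} extends it to all $\lambda\in\rho(L_0)$.
\end{proof}

\subsection{Consequences for the eigenvalues of $H_\eps$}

The leading term in Theorem~\ref{thm1} determines how bound states depend on the width of the well. Here $\Sigma$ may be unbounded.

\begin{prop}
In the setting of Theorem~\ref{thm1}, let $\Lambda$ be an isolated eigenvalue of $\Ad+Q$ of finite multiplicity $k$. Let $\tau_1,\dots,\tau_k$ be the eigenvalues of the Hermitian form $\mathfrak t$ on the eigenspace. Then for small $\eps$ the spectrum of $H_\eps+Q$ near $\Lambda$ consists of $k$ eigenvalues, counted with multiplicity, and
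\[
\Lambda_j(\eps)=\Lambda-\eps\tau_j+o(\eps),\qquad j=1,\dots,k.
\]
\end{prop}

\begin{proof}
Let $\Pi$ be the eigenprojection and $B_\eps=R_\eps(\lambda_0)-R_0(\lambda_0)$, so that $\|B_\eps\|=O(\eps)$. By first order perturbation theory for bounded self-adjoint operators, the spectrum of $R_\eps(\lambda_0)$ near $(\Lambda-\lambda_0)^{-1}$ consists of $k$ eigenvalues. Up to $O(\|B_\eps\|^2)$ they are those of $(\Lambda-\lambda_0)^{-1}+\Pi B_\eps\Pi$ on the range of $\Pi$. Since $\Pi$ has finite rank, Theorem~\ref{thm1}\,(ii) shows that they equal
\[
(\Lambda-\lambda_0)^{-1}+\eps\tau_j(\Lambda-\lambda_0)^{-2}+o(\eps).
\]
The spectral mapping theorem gives the claim.
\end{proof}

\begin{example}
For $w(x,s)=\alpha(x)(\frac12+q\cos\pi s)$ with $q\in\R$ one finds $a_1=0$ and
\[
a_2=\alpha^2\Big(\frac13-\frac{q^2+2q}{\pi^2}\Big).
\]
For the square well $q=0$, a simple isolated eigenvalue with normalized eigenfunction $u$ therefore satisfies
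\[
\Lambda(\eps)=\Lambda+\frac\eps3\int_\Sigma\alpha^2|u|^2\dd\sigma+o(\eps).
\]
If $q^2+2q=\pi^2/3$, then $T(\lambda)=0$, and $\cE(\eps)=o(\eps)$ for bounded $\Sigma$. So the exceptional case in Theorem~\ref{thm1}\,(iii) occurs for every strength $\alpha$.
\end{example}

\appendix

\section{Estimates for Green's function}\label{appA}

Let $G$ be the convolution kernel of $(1-\Delta)^{-1}$, and put
\begin{equation}\label{k}
k_a(z):=|z|^{a-d}e^{-|z|/2}.
\end{equation}
The function $G$ is positive and radial. The asymptotics of the modified Bessel functions give
\begin{equation}\label{G}
\begin{gathered}
G\le C_ak_a\quad(a<2),\qquad|\nabla G|\le Ck_1,\qquad|\nabla^2G|\le Ck_0,\\
|\nabla G(z)+c_dK_\eps(z)|\le Ck_{3/2}(z)\quad(|z|>\eps).
\end{gathered}
\end{equation}
Integrating the radial derivative between $|z|$ and $|z'|$, we obtain, for every fixed $\theta>0$,
\begin{align}
|G(z)-G(z')|&\le C|z-z'|\big(k_1(z)+k_1(z')\big),\label{G1}\\
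|G(z)-G(z')|&\le Cr^\theta\big(|z|^{2-d-\theta}+|z'|^{2-d-\theta}\big)\qquad\text{if }|z|,|z'|\le r.\label{G2}
\end{align}

\begin{lem}\label{lem:dyadic}
Let $\mu$ have growth of order $\kappa$, and let $0\le a<\kappa<a'$. Then for all $z\in\R^d$ and $0<r\le1$
\begin{gather*}
\int_{|x-z|\le r}\frac{\dd\mu(x)}{|x-z|^{a}}\le Cr^{\kappa-a},\qquad
\int_{|x-z|\ge r}\frac{e^{-|x-z|/2}}{|x-z|^{a'}}\dd\mu(x)\le Cr^{\kappa-a'},\\
\int\frac{e^{-|x-z|/2}}{|x-z|^{a}}\dd\mu(x)\le C.
\end{gather*}
\end{lem}

\begin{proof}
In $B(z,1)$ sum over dyadic annuli, as in \cite[Appendix~A]{BEHL}. Outside this ball use $\mu(B(z,R))\le CR^d$ for $R\ge1$ and the exponential factor.
\end{proof}

In particular, for every measure $\mu$ with growth of order $d-1$ we have
\begin{equation}\label{e}
\sup_z\int e_\eps(x-z)\dd\mu(x)\le C,
\end{equation}
where
\[
e_\eps(z):=\eps^{-1/2}|z|^{3/2-d}\mathbf 1_{\{|z|\le6\eps\}}+\eps k_0(z)\mathbf 1_{\{|z|>\eps\}}+k_{3/2}(z).
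\]

\begin{lem}\label{lem:kernel}
If $|x-y|\le\eps$ and $|x'-\xi|\le\eps$, then
\[
G(y-\xi)-G(x-\xi)=-c_d\,(y-x)\cdot K_\eps(x-x')+E
\]
with $|E|\le C\eps\big(e_\eps(x-x')+e_\eps(x-\xi)+e_\eps(y-\xi)\big)$.
\end{lem}

\begin{proof}
Let $|x-x'|\le4\eps$. By \eqref{G2} with $r=6\eps$ and $\theta=1/2$, the left-hand side is bounded by $C\eps(e_\eps(x-\xi)+e_\eps(y-\xi))$. Moreover $|K_\eps(x-x')|\le\eps^{1-d}\le Ce_\eps(x-x')$.

Let $|x-x'|>4\eps$. The segment from $x-\xi$ to $y-\xi$ lies within $2\eps$ of $x-x'$. By \eqref{G} the left-hand side differs from $(y-x)\cdot\nabla G(x-x')$ by at most $C\eps^2k_0(x-x')$. The last estimate in \eqref{G} finishes the proof.
\end{proof}

\section{Truncated Riesz transforms}\label{appB}

Let $n=d-1$. We say that a measure $\mu$ on $\R^d$ has \emph{bounded Riesz transform} if the operators with kernels $z|z|^{-d}\mathbf 1_{\{|z|>\eps\}}$ are bounded in $L^2(\mu)$ uniformly in $\eps>0$. A closed set is Ahlfors regular if its $n$-dimensional Hausdorff measure in $B(x,r)$ is comparable to $r^n$, for all its points $x$ and all $r$ up to its diameter. It is uniformly rectifiable if, in addition, a fixed proportion of this measure always lies on the image of a ball of radius $r$ in $\R^n$ under a map with a fixed Lipschitz constant. We use the following known results.

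\begin{itemize}
\item[(R1)] Let $\mu$ be the $n$-dimensional Hausdorff measure on a uniformly rectifiable set in a Euclidean space of any dimension, for instance on a Lipschitz graph. Let $k$ be odd, smooth off the origin and homogeneous of degree $-n$. Then the operators with kernels $k(z)\mathbf 1_{\{|z|>\eps\}}$ are uniformly bounded in $L^2(\mu)$. This is due to David and builds on \cite{CMM}; see \cite{DS}.
\item[(R2)] If two measures satisfy $\mu_i(B(x,r))\le Cr^n$ for all $x$ and $r>0$ and have bounded Riesz transform, then so does their sum \cite[Proposition~3.1]{NTV}.
\item[(R3)] For every positive measure $\mu$, the squared norms of the truncated Riesz transforms in $L^2(\mu)$ are at most $C_d\sup_x\int_0^\infty(\mu(B(x,r))/r^n)^2\dd r/r$ \cite[Theorem~4.6]{ENV}.
\item[(R4)] Let $\mu$ have compact support and growth of order $n$. If $\sup_\eps|\cK_\eps1|<\infty$ on a set of positive measure, then this set has a subset $Z$ of positive measure such that $\mu|_Z$ has bounded Riesz transform. This is due to Nazarov, Treil and Volberg; see \cite{V} and, for this formulation, \cite{A7}.
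\item[(R5)] If the $n$-dimensional Hausdorff measure on a set in $\R^d$ is finite and has bounded Riesz transform, then the set is rectifiable \cite[Theorem~1.1]{NTV}.
\end{itemize}

\begin{prop}\label{prop:upper}
\begin{itemize}
\item[(i)] Let $\mu$ be the $n$-dimensional Hausdorff measure on a Borel subset of a finite union of uniformly rectifiable sets and bi-Lipschitz images of Borel subsets of $\R^n$. Then $\|\cK_\eps\|_{L^2\to L^2}\le C$.
\item[(ii)] If $\mu$ has growth of order $n$, then $\|\cK_\eps\|_{L^2\to L^2}\le C|\ln\eps|^{1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The kernel $K_\eps$ is a difference of two truncated Riesz kernels. By (R1) and (R2) it suffices to treat one image $\varphi(U)$, where $c|a-a'|\le|\varphi(a)-\varphi(a')|\le C|a-a'|$ on $U\subset\R^n$. Extend $\varphi$ to a Lipschitz map $\R^n\to\R^d$. Apply (R1) to its graph in $\R^{n+d}$ and the kernel
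\[
k(a,z):=\chi\big(|z|/|(a,z)|\big)\,z|z|^{-d},
\]
where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[c/\sqrt{1+c^2},1]$. On differences of points of the graph over $U$ we have $k(a,z)=z|z|^{-d}$. This part of the graph projects onto $\varphi(U)$ in a bi-Lipschitz way, so the two Hausdorff measures are comparable. The truncations $|(a,z)|>\eps$ and $|z|>\eps$ differ only where $|z|$ is comparable to $\eps$, and this difference is uniformly bounded by the Schur test.

(ii) As $K_\eps$ is supported in the unit ball, a decomposition into unit cubes reduces the claim to measures supported in a cube of side $3$. Then $\widetilde\mu:=\varrho_\eps*\mu$ satisfies
\[
\widetilde\mu(B(x,r))\le C\min\{r^d/\eps,\ r^{n},\ 1\}.
\]
By (R3), the operator $\widetilde\cK_\eps$ with kernel $K_\eps$ in $L^2(\widetilde\mu)$ has norm at most $C|\ln\eps|^{1/2}$. Let $Uh$ be the density of $\varrho_\eps*(h\mu)$ with respect to $\widetilde\mu$. By the Cauchy--Schwarz inequality, $U:L^2(\mu)\to L^2(\widetilde\mu)$ is a contraction. The operator $U^*\widetilde\cK_\eps U$ has the kernel $\varrho_\eps*\varrho_\eps*K_\eps$. This kernel differs from $K_\eps$ by at most $2\eps^{1-d}$ for $|z|\le6\eps$, by $C\eps|z|^{-d}$ for $6\eps<|z|\le1/2$, and by $C\mathbf 1_{\{|z|\le2\}}$ elsewhere. The difference is thus at most $Ce_\eps$, and \eqref{e} and the Schur test give the claim.
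\end{proof}

Next we show that (ii) is sharp, even for the $L^1$-norm of $\cK_\eps1$. Corner Cantor sets are the classical examples, and the corresponding $L^2$-estimates are in \cite{MT}. Our proof uses Gordin's martingale decomposition \cite{Gor}.

Let $\ell=2^{-d/(d-1)}<1/2$ and $\psi_a(x)=\ell x+(1-\ell)a$ for $a\in\{0,1\}^d$. Let $\cC=\bigcup_a\psi_a(\cC)$ be the associated Cantor set. Let $\mu$ be the probability measure giving mass $2^{-dk}=\ell^{nk}$ to each piece of generation $k$. It has growth of order $n$.

\begin{prop}\label{prop:cantor}
For this measure, $\|\cK_\eps1\|_{L^1(\mu)}\ge c|\ln\eps|^{1/2}$ for all small $\eps$.
\end{prop}

\begin{proof}
For $x\in\psi_a(\cC)$ put
\[
Sx:=\psi_a^{-1}(x),\qquad\varphi(x):=\int_{\cC\setminus\psi_a(\cC)}\frac{x_1-x_1'}{|x-x'|^d}\dd\mu(x').
\]
The map $S$ preserves $\mu$ and fixes $0$. The function $\varphi$ is Lipschitz on $\cC$, has mean zero by antisymmetry, and satisfies $\varphi(0)<0$.

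Choose $j$ with $\ell^{j+1}<\eps\le\ell^j$. By self-similarity, $\sum_{k=0}^{j-1}\varphi(S^kx)$ is the integral of the same kernel over the complement of the piece of generation $j$ containing $x$. This domain differs from $\{\eps<|x-x'|\le1\}$ only where $|x-x'|$ is comparable to $\eps$ or exceeds $1$. So the sum differs from the first component of $\cK_\eps1(x)$ by $O(1)$.

Let $P\varphi:=2^{-d}\sum_a\varphi\circ\psi_a$. Then $P^k\varphi$ has mean zero and Lipschitz constant $O(\ell^k)$, so $\chi:=\sum_{k\ge1}P^k\varphi$ converges uniformly. The continuous function $q:=\varphi+\chi-\chi\circ S$ satisfies $Pq=0$ and $q(0)=\varphi(0)\ne0$. The sum $Z_j:=\sum_{k=0}^{j-1}q\circ S^k$ differs from the previous one by $O(1)$. Since $Pq=0$, its terms in reverse order are bounded martingale differences. Hence $\|Z_j\|_{L^2}^2=j\|q\|_{L^2}^2$, and $\|Z_j\|_{L^4}\le C\sqrt j$ by the Azuma--Hoeffding inequality. H\"older's inequality gives
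\[
\|Z_j\|_{L^1}\ge\|Z_j\|_{L^2}^3\|Z_j\|_{L^4}^{-2}\ge c\sqrt j .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:rect}
Let $\mu$ be the $n$-dimensional Hausdorff measure on a compact Ahlfors regular set $\Sigma\subset\R^d$. If $\sup_\eps\|\cK_\eps1\|_{L^1(\mu)}<\infty$, then $\Sigma$ is rectifiable.
\end{prop}

\begin{proof}
Along some sequence $\eps\to0$ the measures $|\cK_\eps1|\mu$ converge weakly to a finite measure $\omega$. Fix $x_0\in\Sigma$ and a small $\delta>0$. Let $B$ be the closed ball of radius $4\delta$ about $x_0$. Choose $\chi$ with Lipschitz constant $1/\delta$ and $\mathbf 1_{B(x_0,\delta)}\le\chi\le\mathbf 1_{B(x_0,2\delta)}$. By antisymmetry and Lemma~\ref{lem:dyadic},
\[
\Big|\int\chi\,\cK_\eps\mathbf 1_B\dd\mu\Big|=\frac12\Big|\int_B\!\int_BK_\eps(x-x')\big(\chi(x)-\chi(x')\big)\dd\mu(x')\dd\mu(x)\Big|\le C\delta^n .
\]
For $\eps<\delta$ and $x\in B(x_0,2\delta)$, the smoothness of the Riesz kernel and Lemma~\ref{lem:dyadic} give $|\cK_\eps(1-\mathbf 1_B)(x)-\cK_{4\delta}1(x_0)|\le C$. Since $\int\chi\dd\mu\ge c\delta^n$, it follows that
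\[
|\cK_{4\delta}1(x_0)|\le C+C\delta^{-n}\int\chi\,|\cK_\eps1|\dd\mu .
\]
In the limit $\eps\to0$ the right-hand side is at most $C+C\omega(B(x_0,2\delta))/\mu(B(x_0,2\delta))$. By the differentiation theorem for measures, this is bounded in $\delta$ for $\mu$-almost every $x_0$. So $\sup_\eps|\cK_\eps1|<\infty$ almost everywhere. By (R4) and (R5), every subset of $\Sigma$ of positive measure contains a rectifiable set of positive measure. Hence the purely unrectifiable part of $\Sigma$ is a null set.
\end{proof}

\end{document}
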